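\documentclass[1p]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\journal{arXiv}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bL}{\mathrm L}
\newcommand{\bR}{\mathrm R}
\newcommand{\bD}{\mathrm D}
\newcommand{\bN}{\mathrm N}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}
\title{ONE-SIDED FRACTIONAL DIFFUSION ON AN INTERVAL: A SHORT PROOF OF WELL-POSEDNESS, PROCESS IDENTIFICATION AND CONVERGENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baeumer, Kov\'acs and Sankaranarayanan on one-sided fractional partial differential equations with boundary conditions. The theorem states that six backward equations in $C_0(\Omega)$ and six forward equations in $L_1$ are well-posed, that they govern killed, reflected and fast-forwarded stable processes, and that interpolated Gr\"unwald schemes converge to them. We obtain well-posedness and the processes together from one martingale. All twelve convergence statements follow from one matrix estimate of order $h^{\alpha-1}$, which we prove by comparison. No cores and no continuity properties of path transformations are needed.
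\end{abstract}
\end{frontmatter}

\section{Introduction}

A one-sided fractional derivative of order $1<\alpha\le2$ generates a stable process without negative jumps. On a bounded interval the operator needs two boundary conditions. One then wants to know whether the equation is well-posed, what the conditions do to the particles, and how to approximate the solution. Baeumer, Kov\'acs and Sankaranarayanan \cite{BKS} answered these questions for six pairs of conditions. In this article we reprove their main result in full, namely Theorem 20 and Corollaries 21 and 22 in the arXiv version of \cite{BKS}.

The proof in \cite{BKS} first establishes density, closedness, a core and a range condition for twelve operators. It then builds a corrected approximating sequence for each operator. Finally it identifies the processes through the continuity of killing, reflecting and fast-forwarding in the Skorokhod topology. Baeumer, Kov\'acs and Toniazzi extended this method to a class of spectrally positive L\'evy processes \cite{BKT1,BKT2}, and \cite{BKT2} supplies the details of the continuity argument.

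We stay with the stable case and replace these steps by two observations. First, each function in the backward domain is the restriction of a potential on $\R$. It\^o's formula for that potential identifies the process, and the Hille--Yosida bounds follow at once. Second, the discrete equation can be solved by a recursion that starts at the right endpoint. The left boundary condition then only has to hold with the correct \emph{sign}, so no correction terms are needed there. The resulting estimate is in operator norm, and its transpose settles the forward equations.

Several ingredients come from earlier work. Resolvents of the form ``rank one minus Volterra'' go back to Suprun (see \cite{Bertoin97}). They are known for reflected processes \cite{Pistorius,Ivanovs} and for fast-forwarded ones \cite{BKT2}. Patie and Simon \cite{PS} used them to describe Feller domains on the half-line, following the computation of the generators of reflected stable processes in \cite{BDP}. Time changes of martingale problems are standard \cite[Chapters 4 and 6]{EK}. Discrete comparison principles are classical and were applied to fractional boundary value problems in \cite{SG}. Convergence of discrete scale functions is studied in \cite{MVJ}, and the order $\alpha-1$ of the Gr\"unwald scheme with Dirichlet conditions is pointed out in \cite{BKP}. The scheme itself and the discrete analogue of $(1-x)^{\alpha-1}$ used in Section~\ref{sec:proof} are from \cite{BKS}. Our proof uses no result of these articles, only the textbook facts collected next.

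\subsection{Preliminaries on semigroups}\label{sec:tools}

We use three standard theorems.
\begin{itemize}
\item \emph{Hille--Yosida} \cite[II.3.5, III.5.5]{EN}. Let $A$ be densely defined, with $q-A$ bijective and $\|q(q-A)^{-1}\|\le1$ for all $q>0$. Then $A$ generates a strongly continuous contraction semigroup with Laplace transform $(q-A)^{-1}$. The semigroup is positive if these resolvents are.
\item \emph{Trotter--Kato} \cite[III.4.8]{EN}. If $A_h$ and $A$ generate strongly continuous contraction semigroups and $(1-A_h)^{-1}\to(1-A)^{-1}$ strongly, then the semigroups converge strongly, uniformly on bounded time intervals.
\item \emph{Convergence of Feller processes} \cite[Theorem 17.25]{Kallenberg}. If Feller semigroups on $C_0(\Omega)$ converge in this sense to a Feller semigroup, and the initial laws converge weakly, then the processes converge in law in the Skorokhod space $D([0,\infty),\Omega\cup\{\dagger\})$.
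\end{itemize}
Here $\Omega\cup\{\dagger\}$ is the one-point compactification, $\dagger$ is the cemetery, and functions in $C_0(\Omega)$ vanish at $\dagger$.

\subsection{Fractional integrals, derivatives and Gr\"unwald weights}

Throughout, $1<\alpha\le2$ and $\langle f,g\rangle=\int_{-1}^1fg$. On $[-1,1]$ let $p^\pm_\beta(x)=(1\pm x)^\beta/\Gamma(\beta+1)$, so that $p_0=1$. For $\nu>0$ let
\[
I^\nu_\pm g(x)=\int_0^\infty\frac{y^{\nu-1}}{\Gamma(\nu)}\,g(x\mp y)\dd y ,
\]
where a function $g$ given on $[-1,1]$ is extended by zero, and let $I^0_\pm$ be the identity. Then
\[
I_\pm^\nu I_\pm^{\nu'}=I_\pm^{\nu+\nu'},\qquad
\langle I^\nu_-f,g\rangle=\langle f,I^\nu_+g\rangle,\qquad
I^\nu_\pm g(\pm1)=\langle g,p^\mp_{\nu-1}\rangle .
\]
On $L_1[-1,1]$ and $L_\infty[-1,1]$ we have $\|I^\nu_\pm\|\le2^\nu/\Gamma(\nu+1)$. Also, $I^\nu_\pm$ maps $L_\infty[-1,1]$ boundedly into the H\"older space of order $\min\{\nu,1\}$.

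With $D=\mathrm d/\mathrm dx$, the \emph{mixed Caputo} and \emph{Riemann--Liouville} derivatives are
\[
\partial_\pm^{\alpha-1}=I_\pm^{2-\alpha}D,\quad \partial^\alpha_\pm=D\partial^{\alpha-1}_\pm,\qquad
D_+^{\alpha-1}=DI_+^{2-\alpha},\quad D_+^\alpha=DD_+^{\alpha-1}.
\]
Both derivatives of order $\alpha$ are left inverses of the corresponding $I^\alpha_\pm$. Moreover, $\partial^\alpha_\pm$ annihilates $p^\pm_{\alpha-1}$ and $p_0$, while $D^\alpha_+$ annihilates $p^+_{\alpha-1}$ and $p^+_{\alpha-2}$.

The \emph{Gr\"unwald weight} $\G^\nu_j$ is the coefficient of $z^j$ in $(1-z)^\nu$, and is zero for $j<0$. Thus $\G^\nu*\G^{\nu'}=\G^{\nu+\nu'}$, and $\sum_j\G^\nu_j=0$ for $\nu>0$. We have $\G_0^\alpha=1$, $\G^\alpha_1=-\alpha$, $\G^\alpha_j\ge0$ for $j\ge2$, and $\G_j^{\alpha-1}\le0$ for $j\ge1$. By Stirling's formula, for every real $\nu$,
\begin{equation}\label{stirling}
\G_j^{-\nu}=\frac{j^{\nu-1}}{\Gamma(\nu)}+O(j^{\nu-2}),\qquad j\ge1 .
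\end{equation}

\subsection{The spectrally positive stable process}

Let $Y$ be the L\'evy process with $\E e^{-ik(Y_t-Y_0)}=e^{t(ik)^\alpha}$, and let $(\mathcal F_t)$ be its usual filtration. We use the following facts \cite[Chapters VI--VIII]{Bertoin}. The process has no negative jumps and oscillates between $\pm\infty$. It enters both open half-lines on either side of its starting point immediately. For $t>0$ the variable $Y_t$ has a density and $\sup_{s\le t}|Y_s-Y_0|$ is integrable.

The generator of $Y$ is $\mathcal LF=F''$ if $\alpha=2$, and otherwise
\[
\mathcal LF(x)=\int_0^\infty\big(F(x+y)-F(x)-yF'(x)\big)\frac{y^{-1-\alpha}}{\Gamma(-\alpha)}\dd y .
\]
Let $F\in C^2(\R)$ with $F'$ and $F''$ bounded. If $F''$ vanishes near $+\infty$, Taylor's formula gives $\mathcal LF=I^{2-\alpha}_-F''$. If $V=Y+K$ with $K$ continuous, adapted and nondecreasing, It\^o's formula shows that
\begin{equation}\label{ito}
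F(V_t)-\int_0^t\mathcal LF(V_s)\dd s-\int_0^tF'(V_s)\dd K_s\quad\text{is a martingale.}
\end{equation}

\section{The main result}

\subsection{Boundary conditions and domains}

Fix a left condition $\bL\in\{\bD,\bN,\bN^*\}$ and a right condition $\bR\in\{\bD,\bN\}$. The letter $\bD$ stands for a zero value, $\bN$ for a zero derivative of order $\alpha-1$, and $\bN^*$ for a zero first derivative. Accordingly, the order of the left condition is
\[
\gamma=0,\ \alpha-1,\ 1\qquad\text{for}\qquad \bL=\bD,\ \bN,\ \bN^* .
\]
Let $\Omega$ be $[-1,1]$ with the Dirichlet endpoints removed. Put $X_-=C_0(\Omega)$, the continuous functions on $[-1,1]$ that vanish at those endpoints, and $X_+=L_1[-1,1]$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\bL\bR$ & $e_+$ & $e_-$ & $\kappa$ & Forward $A^+$ & Backward $A^-$\\ \hline
$\mathrm{DD}$ & $p^+_{\alpha-1}$ & $p^-_{\alpha-1}$ & $e_+(1)$ & $(\partial_+^\alpha,\mathrm{DD})$ & $(\partial_-^\alpha,\mathrm{DD})$\\
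$\mathrm{DN}$ & $p^+_{\alpha-1}$ & $p_0$ & $1$ & $(\partial_+^\alpha,\mathrm{DN})$ & $(\partial_-^\alpha,\mathrm{DN})$\\
$\mathrm{ND}$ & $p_0$ & $p^-_{\alpha-1}$ & $e_+(1)$ & $(\partial_+^\alpha,\mathrm{ND})$ & $(\partial_-^\alpha,\mathrm{ND})$\\
$\mathrm{NN}$ & $p_0$ & $p_0$ & $0$ & $(\partial_+^\alpha,\mathrm{NN})$ & $(\partial_-^\alpha,\mathrm{NN})$\\
$\mathrm{N^*D}$ & $p^+_{\alpha-2}$ & $p^-_{\alpha-1}$ & $e_+(1)$ & $(D_+^\alpha,\mathrm{ND})$ & $(\partial_-^\alpha,\mathrm{N^*D})$\\
$\mathrm{N^*N}$ & $p^+_{\alpha-2}$ & $p_0$ & $0$ & $(D_+^\alpha,\mathrm{NN})$ & $(\partial_-^\alpha,\mathrm{N^*N})$\\ \hline
\end{tabular}
\caption{\label{cases}The six cases, with the names of the operators in \cite{BKS}. In every case $e_+=p^+_{\alpha-1-\gamma}$.}
\end{table}

\begin{definition}\label{def}
With $e_\pm$ and $\kappa$ from Table~\ref{cases}, let $B_\pm(g,c)=\langle g,e_\mp\rangle+\kappa c$. The operator $A^\pm$ on $X_\pm$ is the fractional derivative listed in the table, on the domain
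\[
\D(A^\pm)=\{I^\alpha_\pm g+ce_\pm:\ g\in X_\pm,\ c\in\R,\ B_\pm(g,c)=0\}.
\]
Thus $A^\pm(I^\alpha_\pm g+ce_\pm)=g$.
\end{definition}

The choice of $e_\pm$ imposes the boundary condition at $\mp1$, and $B_\pm=0$ is the condition at $\pm1$. Indeed, for $f=I_-^\alpha g+ce_-$,
\begin{equation}\label{B}
B_-(g,c)=f(-1),\ -\partial_-^{\alpha-1}f(-1),\ -f'(-1)\qquad\text{for}\qquad\bL=\bD,\ \bN,\ \bN^*.
\end{equation}
Likewise, for $f=I_+^\alpha g+ce_+$, the number $B_+(g,c)$ is $f(1)$ if $\bR=\bD$, and is the derivative of order $\alpha-1$ at $1$ if $\bR=\bN$.

These are the twelve domains of \cite[Table 1]{BKS}. When $\kappa\ne0$, solve for $c$. When $\kappa=0$, absorb the term $ap_\alpha=I^\alpha(ap_0)$ of that table into $g$. (In its fifth $L_1$ row the denominator should read $p^+_{\alpha-2}(1)$.)

\subsection{The associated stochastic processes}\label{sec:Z}

Start $Y$ in $\Omega$ and put $V=Y+K$, where $K_t=\sup_{s\le t}(-1-Y_s)^+$ if $\bL=\bN^*$ and $K=0$ otherwise. The process $K$ is continuous and increases only when $V=-1$. Let $\tau\le\infty$ be the infimum of the times at which $V$ is strictly beyond a Dirichlet endpoint. Define
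\[
T_t=\int_0^t\one_{[-1,1]}(V_s)\dd s,\qquad E_t=\inf\{s:T_s>t\},\qquad
Z_t=\begin{cases}V_{E_t},&E_t<\tau,\\ \dagger,&E_t\ge\tau.\end{cases}
\]
So $\bD$ kills, $\bN^*$ reflects, and $\bN$ fast-forwards.

In \cite[Table 2]{BKS} one first deletes the time spent beyond the $\bN$ endpoints and then kills on exit from $[-1,1]$. This gives the same process. The two clocks agree up to $\tau$, and by right-continuity $V$ spends positive time beyond a Dirichlet endpoint immediately after $\tau$.

The process $V$ oscillates without negative jumps, so it returns to $0$ at arbitrarily large times. By the strong Markov property, $T_\infty=\infty$ and hence $E_t<\infty$. Since $Y$ enters both half-lines immediately, $E_0=0$, and $V$ does not visit a Dirichlet endpoint before $\tau$. Thus $Z$ is a c\`adl\`ag process in $\Omega\cup\{\dagger\}$ with $Z_0=Y_0$.

\subsection{Gr\"unwald-type approximations}

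Let $n\ge3$ and $h=2/(n+1)$. The shifted Gr\"unwald weights on a half-line, with the left condition built into the first row, are
\[
a_{ij}=\G^\alpha_{j-i+1}-\one_{\{i=1\}}\G^\gamma_j,\qquad i,j\ge1 .
\]
The first row is $(\G^\alpha_j)_j$ for $\bD$, $(-\G^{\alpha-1}_{j-1})_j$ for $\bN$, and $(1-\alpha,\G^\alpha_2,\G^\alpha_3,\dots)$ for $\bN^*$. For $1\le i,j\le n$ put $b_{ij}=a_{ij}$, except that $b_{in}=\sum_{j\ge n}a_{ij}$ if $\bR=\bN$.

For $\lambda\in[0,1]$ and $\lambda'=1-\lambda$, define the $(n+1)\times(n+1)$ matrix
\[
Q_\lambda=\frac1{h^\alpha}\begin{pmatrix}
b_{11}&D^lb_{1j}&0\\
N^lb_{i1}&\lambda b_{ij}+\lambda'b_{i-1,j-1}&N^rb_{i-1,n}\\
0&D^rb_{n,j-1}&b_{nn}
\end{pmatrix}.
\]
The middle row and column stand for $2\le i\le n$ and $2\le j\le n$, and
\[
(D^l,N^l)=\begin{cases}\big(\frac{\alpha\lambda}{\lambda'+\alpha\lambda},1\big),&\bL=\bD,\\(1,\lambda),&\text{otherwise,}\end{cases}\qquad
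(D^r,N^r)=\begin{cases}\big(\frac{\alpha\lambda'}{\lambda+\alpha\lambda'},1\big),&\bR=\bD,\\(1,\lambda'),&\text{otherwise.}\end{cases}
\]
This is the interpolation matrix $G^{\mathrm{LR}}_{n+1}(\lambda)$ of \cite{BKS}. It acts on the lattice $x_i^\lambda=-1+(i-1+\lambda)h$, $1\le i\le n+1$, and defines the operators
\[
G_{-h}f(x_i^\lambda)=\sum_j(Q_\lambda)_{ij}f(x_j^\lambda),\qquad
G_{+h}f(x_i^\lambda)=\sum_j(Q_\lambda)_{ji}f(x_j^\lambda)
\]
on $L_\infty[-1,1]$ and $L_1[-1,1]$ respectively.

\begin{theorem}[Baeumer--Kov\'acs--Sankaranarayanan]\label{main}
In each of the six cases the following hold.
\begin{enumerate}
\item[(a)] $A^\pm$ generates a positive, strongly continuous contraction semigroup $S_\pm$ on $X_\pm$, and $A^\pm$ is the part of $(A^\mp)^*$ in $X_\pm$.
\item[(b)] $Z$ is a Feller process and $\E^xf(Z_t)=S_-(t)f(x)$ for $f\in C_0(\Omega)$. If $Z_0$ has density $f$, then $Z_t$ has density $S_+(t)f$ on $\Omega$.
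\item[(c)] $G_{\pm h}$ generates a positive, strongly continuous contraction semigroup on $X_\pm$. For every $f\in X_\pm$ we have $e^{tG_{\pm h}}f\to S_\pm(t)f$ in $X_\pm$ as $h\to0$, uniformly on bounded time intervals.
\item[(d)] The Feller processes $Z^h$ generated by $G_{-h}$ converge in law to $Z$ in the Skorokhod topology whenever $Z_0^h$ converges in law to $Z_0$.
\end{enumerate}
\end{theorem}

\section{Resolvents of the fractional derivative operators}

For $q>0$ the series $H_\pm=\sum_{j\ge0}q^jI_\pm^{j\alpha}=(1-qI^\alpha_\pm)^{-1}$ converges in operator norm on $L_1$ and on $L_\infty$. Put
\begin{gather}
\Phi_\pm=H_\pm e_\pm,\qquad \Lambda=\kappa+q\langle\Phi_-,e_+\rangle=\kappa+q\langle e_-,\Phi_+\rangle>0,\notag\\
R_q^\pm\phi=\Lambda^{-1}\langle\phi,\Phi_\mp\rangle\,\Phi_\pm-H_\pm I^\alpha_\pm\phi .\label{resolvent}
\end{gather}
Since $\Phi_+\in L_1$ and $\Phi_-$ is continuous, $R_q^+$ is bounded on $L_1$ and $R_q^-$ is bounded on $L_\infty$. By \eqref{resolvent}, $R_q^-$ is the adjoint of $R_q^+$.

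\begin{lemma}\label{res}
Let $\phi\in L_1$ for the sign $+$, and $\phi\in L_\infty$ for the sign $-$. The problem
\[
f=I_\pm^\alpha g+ce_\pm,\qquad qf-g=\phi,\qquad B_\pm(g,c)=0
\]
has exactly one solution, namely $f=R_q^\pm\phi$ with $c=\Lambda^{-1}\langle\phi,\Phi_\mp\rangle$. The operator $R_q^-$ is injective on $L_\infty$, and $R^\pm_q=(q-A^\pm)^{-1}$ on $X_\pm$.
\end{lemma}

\begin{proof}
The first two equations are equivalent to
\[
f=c\Phi_\pm-H_\pm I^\alpha_\pm\phi,\qquad g=qc\Phi_\pm-H_\pm\phi .
\]
Then $B_\pm(g,c)=c\Lambda-\langle\phi,\Phi_\mp\rangle$, which determines $c$. For the sign $-$ we have $\phi=qf-\partial^\alpha_-f$, so $R_q^-$ is injective. In this case $f$ is continuous. It vanishes at $1$ if $\bR=\bD$, by its form, and at $-1$ if $\bL=\bD$, by \eqref{B}. Hence $f\in C_0(\Omega)$, and $g\in C_0(\Omega)$ whenever $\phi\in C_0(\Omega)$.
\end{proof}

\section{Well-posedness and identification of the processes}

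\begin{proposition}\label{mart}
Let $f\in\D(A^-)$ and $Y_0=x\in\Omega$. Then $f(Z_t)-\int_0^tA^-f(Z_s)\dd s$ is a martingale for the filtration $(\mathcal F_{E_t})$.
\end{proposition}

\begin{proof}
Write $f=I_-^\alpha g+ce_-$ and extend $g$ by zero. Put $\mu=g\dd y+c\delta_1$ and $c_0=0$ if $\bR=\bD$. Put $\mu=g\dd y$ and $c_0=c$ if $\bR=\bN$. Then
\[
f(z)=c_0+\frac1{\Gamma(\alpha)}\int\big((y-z)^+\big)^{\alpha-1}\mu(\mathrm dy),\qquad z\in\R,
\]
extends $f$ to the line. The extension is H\"older continuous on $\R$, continuously differentiable on $(-\infty,1)$, and equal to $c_0$ on $[1,\infty)$.

If $\bL=\bN$, the boundary condition says that $\mu(\R)=0$. We may then subtract $((-z)^+)^{\alpha-1}$ from the integrand, which shows that $f$ is bounded on $\R$. If $\bL\ne\bN$, then $V\ge-1$ up to time $\tau$. In both cases $f(V_{t\wedge\tau})$ is uniformly bounded. Moreover, $f(V_\tau)=0$ if $\tau<\infty$, because either $\bL=\bD$ and $V_\tau=-1$, or $\bR=\bD$ and $V_\tau\ge1$.

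Let $\eta_r\in C_c^\infty(0,r)$ be a probability density, and put $\mu_r=\mu*\eta_r\in C_c^\infty(\R)$ and $f_r=f*\eta_r=c_0+I_-^\alpha\mu_r$. The derivatives $f_r'=-I_-^{\alpha-1}\mu_r$ and $f_r''=-I_-^{\alpha-1}\mu_r'$ are bounded, and $\mathcal Lf_r=-I^1_-\mu_r'=\mu_r$. By \eqref{ito},
\begin{equation}\label{smooth}
f_r(V_{t\wedge\tau})-\int_0^{t\wedge\tau}\mu_r(V_s)\dd s-f_r'(-1)K_{t\wedge\tau}
\end{equation}
is a martingale. We let $r\to0$ in each term.

In the first term, $f_r\to f$ uniformly. The last term is absent unless $\bL=\bN^*$, and then $f_r'(-1)\to f'(-1)=0$ and $K_t$ is integrable. In the integral, the atom of $\mu$ contributes nothing: it occurs only if $\bR=\bD$, in which case $V_s\le1$ for $s<\tau$ and $\eta_r(V_s-1)=0$. The remaining part $g*\eta_r$ converges boundedly to $g$ at every point except possibly $-1$. This point is harmless, since $\mathbb P(V_s=-1)=0$ for $s>0$. For $K=0$ this holds because $Y_s$ has a density. For $\bL=\bN^*$, the event $V_s=-1$ forces $Y_s=\inf_{[0,s]}Y$, and by time reversal $Y_s-\inf_{[0,s]}Y$ has the law of $\sup_{[0,s]}Y-Y_0>0$.

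Thus \eqref{smooth} converges in mean, and
\[
M_t=f(V_{t\wedge\tau})-\int_0^{t\wedge\tau}g(V_s)\dd s
\]
is a martingale. As $g$ vanishes outside $[-1,1]$, we may replace $\mathrm ds$ by $\mathrm dT_s$. Hence $M$ is bounded on $[0,E_t]$, and optional stopping shows that $M_{E_t}$ is a martingale. Changing variables and using $f(V_\tau)=0$ gives $M_{E_t}=f(Z_t)-\int_0^tg(Z_s)\dd s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
Let $\phi\in C_0(\Omega)$ and $f=R_q^-\phi$. By Lemma~\ref{res}, Proposition~\ref{mart} and integration by parts, $e^{-qt}f(Z_t)+\int_0^te^{-qs}\phi(Z_s)\dd s$ is a bounded martingale. Therefore
\begin{equation}\label{rep}
R_q^-\phi(Z_t)=\E^x\Big[\int_0^\infty e^{-qs}\phi(Z_{t+s})\dd s\ \Big|\ \mathcal F_{E_t}\Big].
\end{equation}
The case $t=0$ shows that $qR_q^-$ is a positive contraction on $C_0(\Omega)$. It also shows that $qR_q^-\phi\to\phi$ pointwise and boundedly as $q\to\infty$, hence weakly. So $\D(A^-)$ is dense, and the Hille--Yosida theorem yields $S_-$. Uniqueness of Laplace transforms of right-continuous functions turns \eqref{rep} into
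\[
\E^x[\phi(Z_{t+s})\mid\mathcal F_{E_t}]=S_-(s)\phi(Z_t).
\]
Thus $Z$ is a Feller process with semigroup $S_-$.

Next, $\langle R_q^+\psi,\phi\rangle=\langle\psi,R_q^-\phi\rangle$, and testing against $C_0(\Omega)$ determines the sign and the norm of an $L_1$ function. Hence $qR_q^+$ is a positive contraction. Its range $\D(A^+)$ is dense because its adjoint is injective by Lemma~\ref{res}. The Hille--Yosida theorem yields $S_+$. Inverting Laplace transforms gives $\langle S_+(t)\psi,\phi\rangle=\langle\psi,S_-(t)\phi\rangle$, which is the statement on densities.

Finally, the resolvent $(R_q^\mp)^*$ of $(A^\mp)^*$ coincides with $R_q^\pm$ on $X_\pm$. The part of $(A^\mp)^*$ in $X_\pm$ is therefore $A^\pm$.
\end{proof}

\section{Convergence of the approximating semigroups and processes}

We write $\rho_i=\sum_{j>n}a_{ij}$ for the tails of the rows.

\begin{lemma}\label{rate}
The matrix $Q_\lambda$ has nonnegative off-diagonal entries and nonpositive row sums. The operator $G_{-h}$ leaves $C_0(\Omega)$ invariant.
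\end{lemma}

\begin{proof}
The off-diagonal entries of $(a_{ij})$ are nonnegative, hence so are those of $(b_{ij})$ and $Q_\lambda$. The $i$th row of $(b_{ij})$ has sum
\[
s_i=-\one_{\{i=1,\,\bL=\bD\}}-\one_{\{\bR=\bD\}}\rho_i .
\]
As $D^l,D^r\le1$, the first and last rows of $h^\alpha Q_\lambda$ have sums at most $s_1$ and $s_n$. For $2\le i\le n$ the row sum is
\[
\lambda s_i+\lambda's_{i-1}+\lambda'\one_{\{i=2,\,\bL=\bD\}}+\lambda\one_{\{\bR=\bD\}}a_{i-1,n}.
\]
This is nonpositive because $a_{i-1,n}\le\rho_i$. Indeed, $a_{i-1,n}=a_{i,n+1}$ unless $i=2$ and $\bL=\bN$, and in that case $a_{1n}=-\G^{\alpha-1}_{n-1}=\rho_2$.

Let $f\in C_0(\Omega)$. The function $G_{-h}f$ is continuous between the points $-1+ih$. For $1\le i\le n$, both one-sided limits at $-1+ih$ equal $h^{-\alpha}\sum_{j=1}^nb_{ij}f(-1+jh)$, because $N^l(0)f(-1)=N^r(1)f(1)=0$. At a Dirichlet endpoint the limit is zero, because $f$ vanishes there and $D^l(0)=0$ or $D^r(1)=0$ respectively.
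\end{proof}

It follows that $e^{tQ_\lambda}$ and $(1-Q_\lambda)^{-1}$ are positive contractions on $\ell_\infty^{n+1}$, and their transposes are positive contractions on $\ell_1^{n+1}$. The exponentials and resolvents of the bounded operators $G_{\pm h}$ act lattice by lattice through these matrices. Since
\begin{equation}\label{fibre}
\|f\|_1=h\int_0^1\sum_i|f(x_i^\lambda)|\dd\lambda ,
\end{equation}
this proves the first assertion of Theorem~\ref{main}(c).

Let $y_i=-1+ih$ and $J_i=(y_{i-1},y_i)$. Write $\bar f_i$ for the mean of $f$ over $J_i$, and $P_hf$ for the step function with these values. Let $\bar R$ be the matrix with entries
\[
\bar R_{ij}=h^{-1}\langle\one_{J_i},R_1^-\one_{J_j}\rangle=h^{-1}\langle R_1^+\one_{J_i},\one_{J_j}\rangle .
\]
On step functions, $\bar R$ represents $P_hR_1^-$ and its transpose represents $P_hR_1^+$.

\begin{proposition}\label{key}
There is a constant $C$, depending only on $\alpha$, such that for all $n\ge3$ and $\lambda\in[0,1]$,
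\[
\|(1-Q_\lambda)^{-1}-\bar R\|_{\ell_\infty\to\ell_\infty}\le Ch^{\alpha-1}.
\]
\end{proposition}

The proof is given in Section~\ref{sec:proof}.

\begin{proof}[Proof of Theorem~\ref{main}(c) and (d)]
Let $\phi\in X_\pm$. On the lattice $(x_i^\lambda)_i$ with $0<\lambda<1$, the values of $(1-G_{\pm h})^{-1}P_h\phi-P_hR_1^\pm P_h\phi$ are obtained by applying a matrix to $\bar\phi$. For the sign $-$ this is the matrix in Proposition~\ref{key}, and for the sign $+$ it is the transpose. Transposition exchanges the $\ell_\infty$ and $\ell_1$ operator norms. Using \eqref{fibre}, we obtain
\[
\|(1-G_{\pm h})^{-1}P_h\phi-P_hR_1^\pm P_h\phi\|\le Ch^{\alpha-1}\|\phi\|,
\]
in the $L_\infty$ norm for $-$ and the $L_1$ norm for $+$.

In these norms $P_h$ and $(1-G_{\pm h})^{-1}$ are contractions, $R_1^\pm$ is bounded, and $P_hf\to f$ for every $f\in X_\pm$. Hence $(1-G_{\pm h})^{-1}\phi\to R_1^\pm\phi$ in $X_\pm$, and the Trotter--Kato theorem gives (c). Part (d) follows from (b), (c) and the third theorem of Section~\ref{sec:tools}.
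\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:proof}

Put $\eps=h^{\alpha-1}$. In the next two lemmas $g\in L_\infty[-1,1]$ and $c\in\R$ are given, and $\bar g_i=0$ for $i>n+1$. The constants implied by $O(\cdot)$ depend only on $\alpha$ and on an upper bound for $\|g\|_\infty+|c|$.

\begin{lemma}\label{sums}
For $\nu\in\{\alpha-1,1,\alpha\}$ and $0\le i\le n+1$,
\[
h^\nu\G_i^{-\nu}=O(\eps)\qquad\text{and}\qquad
h^\nu\sum_{j\ge0}\G_j^{-\nu}\bar g_{i+j+1}=I_-^\nu g(y_i)+O(\eps).
\]
\end{lemma}

\begin{proof}
By \eqref{stirling}, $h^\nu\G_i^{-\nu}=O(h^{\min\{\nu,1\}})=O(\eps)$. The left side of the second formula is $\int_0^2k(y)g(y_i+y)\dd y$, where $k=h^{\nu-1}\G_j^{-\nu}$ on $(jh,(j+1)h)$. If $\nu=1$, then $k=1$ and there is no error. Otherwise \eqref{stirling} gives
\[
\int_0^2\Big|k(y)-\frac{y^{\nu-1}}{\Gamma(\nu)}\Big|\dd y
=O\Big(h^\nu\sum_{j=0}^n(j+1)^{\nu-2}\Big)=O(h^{\min\{\nu,1\}}).\qedhere
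\]
\end{proof}

We now discretise $I^\alpha_-g+ce_-$ without assuming the left boundary condition. Its failure appears only in the first two rows, and with a known sign.

\begin{lemma}\label{trial}
Let $f=I_-^\alpha g+ce_-$ and $B=B_-(g,c)$. There is $u\in\R^{n+1}$ such that for $1\le i\le n+1$,
\[
u_i=\bar f_i+O(\eps),\qquad
(Q_\lambda u)_i=\bar g_i+O(\eps)-\theta_ih^{\gamma-\alpha}\big(B+O(\eps)\big).
\]
Here $\theta_1=D^l+\alpha(1-D^l)\ge1$, $\theta_2=1-N^l\ge0$, and $\theta_i=0$ for $i\ge3$.
\end{lemma}

\begin{proof}
For a sequence $U=(U_i)_{i\ge0}$ write $\Delta^\nu U_i=\sum_{j\ge0}\G_j^\nu U_{i+j}$. On finitely supported sequences $\Delta^\nu\Delta^{\nu'}=\Delta^{\nu+\nu'}$, and $\Delta^\nu$ annihilates constants if $\nu>0$.

\emph{Step 1: the vector.} Let $w=h^\alpha\bar g_{n+1}$. Put $d_i=h^\alpha\bar g_{i+1}$ for $i\ge0$, $i\notin\{n,n+1\}$, and define the rest as follows:
\[
\begin{array}{c|cccc}
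 & d_n & d_{n+1} & U & u_{n+1}\\ \hline
\bR=\bD & w+\lambda c\eps & -w/\alpha+\lambda'c\eps & \Delta^{-\alpha}d & U_{n+1}\\
\bR=\bN & \lambda'w & 0 & c+\Delta^{-\alpha}d & c-\lambda w
\end{array}
\]
Let $u_i=U_i$ for $1\le i\le n$. In both cases $\Delta^\alpha U=d$.

These choices solve the last row exactly. If $\bR=\bD$, then $u_n=d_n+\alpha d_{n+1}=(\lambda+\alpha\lambda')c\eps$, so $h^\alpha(Q_\lambda u)_{n+1}=D^ru_n-\alpha u_{n+1}=w$. If $\bR=\bN$, then $u_n=c+\lambda'w$, so $h^\alpha(Q_\lambda u)_{n+1}=u_n-u_{n+1}=w$.

\emph{Step 2: its values.} Let $\nu\in\{\alpha,\alpha-\gamma\}$ and $0\le i\le n+1$. Apart from the terms containing $c$, the sequence $d$ differs from $(h^\alpha\bar g_{j+1})_j$ in two entries, by $O(h^\alpha)$. Lemma~\ref{sums} therefore gives
\begin{equation}\label{values}
h^{\nu-\alpha}\Delta^{-\nu}d_i=I_-^\nu g(y_i)+O(\eps)
+\one_{\{\bR=\bD\}}\,c\,h^{\nu-1}\big(\lambda\G^{-\nu}_{n-i}+\lambda'\G^{-\nu}_{n+1-i}\big).
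\end{equation}

Take $\nu=\alpha$. By \eqref{stirling}, $\G_j^{-\alpha}=j^{\alpha-1}/\Gamma(\alpha)+O(1)$ for $j\ge0$. For $\bR=\bD$ the last term of \eqref{values} is thus $cp^-_{\alpha-1}(y_i)+O(\eps)$. So $U_i=f(y_i)+O(\eps)$ in both cases. As $f$ is H\"older continuous of order $\alpha-1$, we get $u_i=\bar f_i+O(\eps)$.

Take $\nu=\alpha-\gamma$ and $i\in\{0,1\}$. By H\"older continuity, $I_-^\nu g(y_i)=\langle g,e_+\rangle+O(\eps)$. If $\bR=\bD$, the last term of \eqref{values} is $c\,2^{\nu-1}/\Gamma(\nu)+O(h)=\kappa c+O(h)$. If $\bR=\bN$, the constant in $U$ contributes $\one_{\{\gamma=0\}}c=\kappa c$ to $h^{-\gamma}\Delta^\gamma U_i$. Hence
\begin{equation}\label{flux}
\Delta^\gamma U_i=h^\gamma\big(B+O(\eps)\big),\qquad i=0,1 .
\end{equation}

\emph{Step 3: the rows $1\le i\le n$.} We compare these rows with the infinite rows obtained by writing $a$ in place of $b$, namely
\[
r_{11}=a_{11},\quad r_{1j}=D^la_{1j},\quad r_{i1}=N^la_{i1},\quad
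r_{ij}=\lambda a_{ij}+\lambda'a_{i-1,j-1}\qquad(i,j\ge2).
\]
We claim that
\begin{equation}\label{corner}
h^\alpha(Q_\lambda u)_i-\sum_{j\ge1}r_{ij}U_j=O(h^\alpha\eps).
\end{equation}
Note that $a_{ij}=a_{i-1,j-1}$ for $i\ge3$ and $j\ge2$, and that $a_{1j},a_{2j}=O(j^{-\alpha})$.

If $\bR=\bD$, then $U_j=0$ for $j>n+1$, and only the coefficients of $u_{n+1}=O(\eps)$ can differ. They agree for $i\ge3$ and are $O(h^\alpha)$ for $i\le2$. This proves \eqref{corner} in this case.

If $\bR=\bN$, then $U_j=c$ for $j>n$. For $i=1$ the left side of \eqref{corner} is $D^l\rho_1(u_n-c)$. For $i\ge2$, with $\rho_i'=\sum_{j\ge n}a_{i-1,j}$, it is
\[
\lambda\rho_i(u_n-c)+\lambda'\rho_i'(u_{n+1}-c)=\lambda\lambda'w(\rho_i-\rho_i').
\]
This vanishes for $i\ge3$. For $i\le2$ we use $w=O(h^\alpha)$ and $\rho_1,\rho_2,\rho_2'=O(\eps)$. So \eqref{corner} holds again.

Now insert the definition of $a_{ij}$. If $\bL=\bD$, then $N^l=1$, $a_{11}=-\alpha$ and $\Delta^\gamma$ is the identity. Otherwise $N^l=\lambda$ and $D^l=1$. In all cases
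\[
\sum_{j\ge1}r_{ij}U_j=\begin{cases}
D^l(\Delta^\alpha U_0-\Delta^\gamma U_0)-\alpha(1-D^l)\Delta^\gamma U_1,&i=1,\\
\Delta^\alpha U_1-(1-N^l)\Delta^\gamma U_1,&i=2,\\
\Delta^\alpha U_{i-1},&3\le i\le n.
\end{cases}
\]
Since $\Delta^\alpha U_{i-1}=h^\alpha\bar g_i$, formulas \eqref{flux} and \eqref{corner} give the assertion, except that the first row has $D^l\bar g_1$ in place of $\bar g_1$. This bounded discrepancy is absorbed by the term $\theta_1h^{\gamma-\alpha}O(\eps)$, because $\theta_1h^{\gamma-\alpha}\eps\ge h^{\gamma-1}\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Take $q=1$, and let $\phi=P_h\phi$ be a step function with $\|\phi\|_\infty\le1$. By Lemma~\ref{res}, $f=R_1^-\phi$ has the form $I_-^\alpha g+ce_-$ with $f-g=\phi$ and $B_-(g,c)=0$. The size of $\|g\|_\infty+|c|$ is bounded in terms of $\alpha$ alone. Also $\bar f=\bar R\bar\phi$.

The function $\Phi_-=I_-^\alpha\Phi_-+e_-$ serves as a barrier, since $B_-(\Phi_-,1)=\Lambda>0$. Let $\sigma>0$ with $\sigma\eps\le1$, and apply Lemma~\ref{trial} to
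\[
f+\sigma\eps\Phi_-=I_-^\alpha(g+\sigma\eps\Phi_-)+(c+\sigma\eps)e_- .
\]
For this function $B=\sigma\eps\Lambda$. The resulting vector $u$ satisfies
\[
\big((1-Q_\lambda)u\big)_i=\bar\phi_i+O(\eps)+\theta_ih^{\gamma-\alpha}\big(\sigma\eps\Lambda+O(\eps)\big),
\]
with constants independent of $\sigma$. Fix $\sigma$, depending only on $\alpha$, so large that the last bracket is nonnegative. Then $(1-Q_\lambda)u\ge\bar\phi-C_1\eps$ in every coordinate. As $(1-Q_\lambda)^{-1}$ is a positive contraction,
\[
(1-Q_\lambda)^{-1}\bar\phi\le u+C_1\eps\le\bar R\bar\phi+C_2\eps .
\]
Replacing $\phi$ by $-\phi$ gives the matching lower bound. This proves the estimate whenever $\sigma\eps\le1$. For the remaining $n$ it is trivial, because both matrices are contractions.
\end{proof}

\end{document}
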